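\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\norm}[1]{\|{#1}\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Real equiangular tight frames with and without centroidal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A real equiangular tight frame (ETF) has centroidal symmetry if the all-ones vector lies in the null space or the row space of its synthesis operator.
Such ETFs are equivalent to certain strongly regular graphs (SRGs).
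Fickus, Jasper, Mixon, Peterson and Watson asked whether every real ETF of redundancy other than two can be signed so as to have this symmetry.
We show that the answer is no, and that there are counterexamples whose redundancies approach any prescribed real number greater than one.
We also construct ETFs of the same sizes that do have centroidal symmetry, and so obtain SRGs whose eigenvalue ratios are dense.
Both results come from a construction of ETFs in which the blocks of a Steiner system are replaced by signed graphs with two eigenvalues.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $m<n$, and let $\Phi$ be a real $m\times n$ matrix whose columns $\varphi_1,\dotsc,\varphi_n$ are unit vectors.
The Welch bound~\cite{Welch,SH} states that
\[
\max_{i\neq j}|\langle\varphi_i,\varphi_j\rangle|\geq\sqrt{\tfrac{n-m}{m(n-1)}}.
\]
Equality holds exactly when $\Phi\Phi^\T=\frac nm I$ and the numbers $|\langle\varphi_i,\varphi_j\rangle|$, $i\neq j$, are all equal.
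The columns then form a real $m\times n$ \textit{equiangular tight frame} (ETF), and $\frac nm$ is its \textit{redundancy}.
To \textit{sign} an ETF is to negate some of its vectors, which produces another ETF.

Following Fickus, Jasper, Mixon, Peterson and Watson~\cite{FJMPW}, we call an ETF \textit{centered} if the all-ones vector $\bfone$ lies in the null space of $\Phi$, and \textit{axial} if $\bfone$ lies in its row space.
Their main result is that real ETFs with one of these two \textit{centroidal symmetries} are equivalent to strongly regular graphs (SRGs) on $v=n$ vertices with $v=4k-2\lambda-2\mu$.
They show that harmonic ETFs have centroidal symmetry and that Steiner ETFs can be chosen to have it.
They end by asking whether the equivalence in fact reaches every real ETF with $n\neq2m$, that is, whether each such ETF can be signed to be centered or axial.
In the language of~\cite{Taylor}, this asks whether the switching class of a regular two-graph that does not come from a conference matrix must contain a regular graph.
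We prove the following.

\begin{theorem}
\label{thm.main}
For every real number $\rho>1$ there is a sequence of sizes $(m_i,n_i)$ with $n_i\to\infty$, $n_i\neq2m_i$ and $n_i/m_i\to\rho$ such that, for every $i$:
\begin{enumerate}
\item[(a)] some real $m_i\times n_i$ ETF is centered;
\item[(b)] some real $m_i\times n_i$ ETF cannot be signed to be either centered or axial.
\end{enumerate}
The same statement holds with ``axial'' in place of ``centered'' in (a).
\end{theorem}

Thus the answer to the question is no, and it remains no if the redundancy is confined to any open interval in $(1,\infty)$.
Moreover, the size of an ETF does not determine whether it can be signed in this way.

The mere existence of real ETFs with these redundancies also seems to be new.
Steiner ETFs~\cite{GS,FMT}, Tremain ETFs~\cite{FJMP} and the ETFs that Fickus and Jasper~\cite{FJ} obtain from group divisible designs all have redundancy $j(1\pm\frac1s)$, where $j$ is an integer and $\frac1s$ is the Welch bound.
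In every infinite family of real ETFs that we know of, the redundancy can accumulate only at integers, at numbers $\frac{j}{j-1}$, or at infinity.
As for (b), Greaves~\cite{Greaves} studies the analogous question for Seidel matrices with three eigenvalues, and there obtains counterexamples from integrality conditions on the spectrum.
By (a), no condition on the spectrum can detect our examples.
For recent work on SRGs in the switching classes of doubly transitive two-graphs, see~\cite{BNS}.

Our construction generalizes that of Goethals and Seidel~\cite{GS}, and is related to Craigen's method of weaving~\cite{Craigen}.
We make the arbitrary choices in it at random.
Beem~\cite{Beem} similarly varies the signed matchings in a Steiner ETF, for the different purpose of destroying its automorphisms.
Randomness alone cannot prove (b), since every Steiner ETF can be signed to be centered.
What it does is eliminate all candidate signings except some highly structured ones, and we then rule those out with a congruence.

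In the next section we collect the known facts that we need.
In Section~3 we give the construction.
In Section~4 we show that, for suitable choices, every eigenvector with small integer entries is of the structured kind.
In Section~5 we apply this result twice to prove Theorem~\ref{thm.main}, and discuss the consequences for SRGs.

\section{Preliminaries}

We work with Gram matrices, using the following consequence of \cite[Lemma~2.2 and Theorem~3.3]{FJMPW}.

\begin{lemma}
\label{lem.gram}
Let $S$ be a symmetric $n\times n$ matrix with entries $\pm1$ and unit diagonal such that $(S-\theta_1I)(S+\theta_2I)=0$, where $\theta_1>1$ and $\theta_2>0$.
Then $(S+\theta_2I)/(\theta_2+1)$ is the Gram matrix of a real ETF of redundancy $(\theta_1+\theta_2)/(\theta_2+1)$.
This ETF can be signed to be centered if and only if $S$ has a $\{\pm1\}$-valued eigenvector with eigenvalue $-\theta_2$.
It can be signed to be axial if and only if $S$ has one with eigenvalue $\theta_1$.
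\end{lemma}

A Naimark complement of an $m\times n$ ETF is an $(n-m)\times n$ ETF whose row space is the null space of the original.
Passing to it therefore exchanges the two symmetries.

\subsection{Weighing matrices}

A \textit{weighing matrix} of order $h$ and weight $w$ is an $h\times h$ matrix $H$ with entries in $\{0,\pm1\}$ and $H^\T H=wI$.
It is a \textit{Hadamard matrix} if $w=h$.
The \textit{coefficients} of $x\in\bbR^h$ with respect to $H$ are the entries of $f=\frac1wH^\T x$, so that $x=Hf$.

Let $q$ be an odd prime and let $\chi$ be the quadratic character of $\bbF_q$.
The Paley matrix $C_q$ is indexed by $\bbF_q\cup\{\infty\}$, with $C_q(i,j)=\chi(i-j)$, $C_q(\infty,j)=1$, $C_q(i,\infty)=\chi(-1)$ and $C_q(\infty,\infty)=0$.
It is a weighing matrix of weight $q$ with $C_q^\T=\pm C_q$, and $C_q+I$ is a Hadamard matrix when $q\equiv3\bmod4$~\cite{Paley}.
By Weil's bound, for distinct $j_1,\dotsc,j_s\in\bbF_q$ the vector $(\chi(i-j_1),\dotsc,\chi(i-j_s))$ equals any given sign pattern for $2^{-s}q+O_s(\sqrt q)$ values of $i$; see~\cite{GrahamSpencer}.
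Hence:

\begin{lemma}
\label{lem.paley}
Fix $s$ and let $q$ be sufficiently large.
Given at most $s$ columns of $C_q$ or of $C_q+I$, and a sign pattern on them, at least $2^{-s-1}(q+1)$ rows show that pattern or its negative.
\end{lemma}

Call an integer matrix $W$ \textit{$s$-injective} if every real vector $f$ that has at most $s$ non-integer entries, and for which $Wf$ is integral, is itself integral.
For large $q$, both $C_q$ and $C_q^\T$ are $s$-injective.
Indeed, two rows whose patterns on the non-integer positions differ only at $j$ show that $2f(j)\in\bbZ$, while $qf=C_q^\T C_qf$ is integral and $q$ is odd.

\subsection{Decompositions and counting}

Our designs come from the following special case of \cite[Theorem~1.2]{BKLO}.

\begin{theorem}
\label{thm.BKLO}
For every $d$-regular graph $\Gamma$ with $d\geq1$ there is $\varepsilon>0$ such that the following holds for all large $V$.
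If a graph on $V$ vertices has minimum degree at least $(1-\varepsilon)V$, all of its degrees are divisible by $d$, and its number of edges is divisible by that of $\Gamma$, then it is an edge-disjoint union of copies of $\Gamma$.
\end{theorem}

We also use Dirichlet's theorem on primes in progressions and Hoeffding's inequality~\cite{Hoeffding}.
Further, a sum of $N$ nonzero reals with independent uniform signs takes any given value with probability at most $N^{-1/2}$~\cite{Erdos}.
Logarithms are natural and $\Ent$ denotes Shannon entropy.
Besides its subadditivity and concavity, we use that a sequence of length $N$ with $D$ distinct values and empirical entropy $\eta$ has between $(N+1)^{-D}e^{N\eta}$ and $e^{N\eta}$ rearrangements~\cite[Chapter~11]{CT}.

\section{Equiangular tight frames from signed graphs}

\begin{definition}
Let $a$ and $b$ be positive integers.
An \textit{$(a,b)$-matrix} is a symmetric matrix $M$ with off-diagonal entries in $\{0,\pm1\}$ and diagonal entries in $\{0,1\}$ such that $(M-aI)(M+bI)=0$.
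An index $v$ is \textit{looped} if $M(v,v)=1$.
We call $M$ \textit{loopless} if no index is looped, and \textit{fully looped} if every index is.
\end{definition}

The diagonal of $M^2=(a-b)M+abI$ shows that an unlooped row has $ab$ nonzero entries, and a looped row has $ab+a-b$.
Loopless $(a,b)$-matrices exist for all $a$ and $b$.
The following signing of the Johnson graph is well known; see~\cite{FGHP}, for example.

\begin{lemma}
\label{lem.johnson}
There is a loopless $(a,b)$-matrix $J_{a,b}$ of order $\binom{a+b}{b}$ with these properties.
If $b$ is odd then $J_{a,b}\bfone=a\bfone$.
If $a+b\geq4$ then every non-integral eigenvector of $J_{a,b}$ has more than $\frac{ab}{a+b}$ non-integer entries.
\end{lemma}

\begin{proof}
Let $\partial_j$ be the simplicial boundary matrix from $j$-subsets to $(j-1)$-subsets of $\{1,\dotsc,a+b\}$.
Then $\partial_b\partial_{b+1}=0$ and $\partial_b^\T\partial_b+\partial_{b+1}\partial_{b+1}^\T=(a+b)I$.
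Hence $\partial_b^\T\partial_b\partial_b^\T=(a+b)\partial_b^\T$, and $J_{a,b}=\partial_b^\T\partial_b-bI$ is a loopless $(a,b)$-matrix.
Its off-diagonal entries are nonzero exactly for pairs of subsets that share $b-1$ elements.
If $b$ is odd then $\partial_b^\T\bfone=\bfone$, and so $J_{a,b}\bfone=a\bfone$.

Now let an eigenvector have $s\geq1$ non-integer entries, one of them at $v$.
By the eigenvalue equations, each of the $ab$ neighbors of $v$ is either another non-integer position or is adjacent to one.
Two adjacent subsets have $a+b-2$ common neighbors, and two nonadjacent ones have at most $4$.
Thus $ab\leq(s-1)(a+b)$.
\end{proof}

When $a\geq2$, the matrix $J_{a-1,b+1}+I$ is a fully looped $(a,b)$-matrix.
We now assemble small $(a,b)$-matrices into large ones.

\begin{definition}
An \textit{$(a,b)$-design of degree $h$} is a finite set of \textit{points} and a family of subsets called \textit{blocks}, each block $B$ carrying an $(a,b)$-matrix $M_B$ indexed by $B$, such that:
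\begin{enumerate}
\item[(i)] every point lies in exactly $h$ blocks, and is looped in at most one of them;
\item[(ii)] for any distinct points $v$ and $v'$, at most one block has $M_B(v,v')\neq0$.
\end{enumerate}
It is \textit{complete} if ``at most one'' can be replaced by ``exactly one'' in both conditions.
Given a loopless $(a,b)$-matrix $G$, it is a \textit{$G$-design} if certain \textit{special} blocks partition the points and every other, \textit{ordinary}, block carries a copy of $G$.
\end{definition}

For each point $v$, choose a weighing matrix $H_v$ of order $h$ and weight $w$, and label its columns as $c_{v,B}$ by the blocks $B$ that contain $v$.
The \textit{inflation} of the design is the matrix $S$ made up of the $h\times h$ submatrices
\[
S_{v,v'}=\sum_{B\ni v,v'}M_B(v,v')\,c_{v,B}^{}c_{v',B}^\T.
\]
We write a vector $x$ in its domain as $(x_v)$ with $x_v=\sum_{B\ni v}f_B(v)c_{v,B}$.
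This gives a \textit{coefficient vector} $f_B\in\bbR^B$ for each block.

\begin{theorem}
\label{thm.inflation}
The inflation $S$ is a $(wa,wb)$-matrix.
We have $Sx=w\theta x$ if and only if $M_Bf_B=\theta f_B$ for every block $B$, and $\norm{x}^2=w\sum_B\norm{f_B}^2$.
If the design is complete with $V$ points and $w=h>1$, then $S$ yields a real ETF with
\[
n=Vh,\qquad \tfrac nm=\tfrac{h(a+b)}{hb+1}.
\]
\end{theorem}

\begin{proof}
The sum defining $S_{v,v'}$ has at most one nonzero term, so $S$ has the required entries.
Since $c_{v',B}^\T x_{v'}=wf_B(v')$, we have $(Sx)_v=w\sum_{B\ni v}(M_Bf_B)(v)c_{v,B}$.
Thus $S$ is orthogonally similar to the direct sum of the matrices $wM_B$, which gives the first claims.
In the last case $S$ has entries $\pm1$ and unit diagonal, so Lemma~\ref{lem.gram} applies.
\end{proof}

For example, take a Steiner system with block size $k$.
Let each block carry $I-\bfone\bfone^\T$, and add each point as a special block carrying the $1\times1$ matrix $[1]$.
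This is a complete $(1,k-1)$-design, and its inflations are the Naimark complements of Steiner ETFs.
In general, complete designs exist under simple divisibility conditions.

\begin{lemma}
\label{lem.complete}
Let $G$ be a loopless $(a,b)$-matrix of order $k$, and let $F$ be a fully looped $(a,b)$-matrix of order $k'$.
Let $h$ be sufficiently large and put $V=hab+a-b$.
If $k'\mid V$ and $k\mid V(h-1)$, then there is a complete $G$-design of degree $h$ on $V$ points whose special blocks carry copies of $F$.
\end{lemma}

\begin{proof}
Partition the points into copies of $F$.
The pairs not yet joined form a regular graph of degree $V-(ab+a-b)=(h-1)ab$.
The graph underlying $G$ is $ab$-regular with $\frac12kab$ edges, so Theorem~\ref{thm.BKLO} decomposes these pairs into copies of it.
Each point lies in $h-1$ of the copies.
\end{proof}

\section{Eigenvectors with small entries}

Our goal in this section is to choose the matrices $H_v$ so that every eigenvector of $S$ with small integer entries has integer coefficients.
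This takes two counting lemmas.

\subsection{Vectors with few nonzero coefficients}

The first lemma says that most small sets are not the support of the coefficients of a small integer vector.
The random sampling in its proof is Maurey's method, which Haviv and Regev~\cite{HR} used in a similar way to count Fourier-sparse Boolean functions.

\begin{lemma}
\label{lem.sparse}
There are absolute constants $\delta\in(0,1)$ and $C\geq1$ with the following property.
If $H$ is a weighing matrix of order $h$ and weight at least $\frac h2$, and $\frac1\delta\leq s\leq h$, then at most $C^s(h/s)^{(1-\delta)s}$ vectors in $\{0,\pm1,\pm2\}^h$ have exactly $s$ nonzero coefficients.
\end{lemma}

\begin{proof}
Measure the distance between two vectors by the fraction of entries in which they differ.
Let $L(\gamma)$ be the largest size of a set of the vectors being counted that has diameter at most $\gamma$.

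Fix such a set and a member $x_0$.
For any member $x$ we have $x-x_0=H\phi$, where $\phi$ has at most $2s$ nonzero entries and $\norm{\phi}^2\leq32\gamma$.
Hence $\norm{\phi}_1\leq\lambda:=8\sqrt{s\gamma}$.
If $\lambda<1$ then $x=x_0$, so $L(\gamma)=1$.
Otherwise, write $\phi$ as a convex combination of the vectors $\pm\lambda e_j$, and let $\psi$ be the average of
\[
N=\lceil8\lambda^2\log\tfrac8\gamma\rceil\leq\tau(\gamma)s,\qquad \tau(\gamma):=576\gamma\log\tfrac8\gamma,
\]
independent samples from this combination.
By Hoeffding's inequality, each entry of $H(\psi-\phi)$ has modulus at least $\frac12$ with probability at most $2e^{-N/(8\lambda^2)}\leq\frac\gamma4$.
So for some $\psi$, rounding $H\psi$ gives a vector within distance $\frac\gamma4$ of $x-x_0$.
When $\tau(\gamma)\leq1$ there are at most $\binom{2h+N-1}{N}\leq(3eh/N)^N$ possible $\psi$, and therefore
\[
L(\gamma)\leq\Bigl(\frac{3eh}{\tau(\gamma)s}\Bigr)^{\tau(\gamma)s}L(\tfrac\gamma2).
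\]
Iterating, we find that for all $\gamma$ below an absolute constant,
\begin{equation}
\label{eq.local}
L(\gamma)\leq e^s(h/s)^{s\sqrt\gamma}.
\end{equation}

Now fix an integer $r$ so large that $\gamma:=8e^{-r/256}$ satisfies~\eqref{eq.local} and $\sqrt\gamma\leq\frac1{8r}$.
Put $\delta=\frac1{8r}$.
Let $x=Hf$ be one of the vectors being counted, and note that $\norm{f}^2\leq8$.
Let $U$ index the $\lfloor s/r\rfloor$ nonzero entries of $f$ of least modulus, so that $\sum_{j\in U}f(j)^2\leq8/r$.
Put $f'=f+\sum_{j\in U}\xi_jf(j)e_j$, where the $\xi_j$ are signs.
By Hoeffding's inequality, we can choose them so that at most a fraction $2e^{-r/256}=\frac\gamma4$ of the entries of $H(f'-f)$ have modulus at least $\frac14$.
Negating all the signs if necessary, at least half of them are $-1$.
Then $f'$ has at most $s'=(1-2\delta)s$ nonzero entries, and $\norm{f'}\leq6$.

Put $\eta=\frac18\sqrt\gamma$.
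In each coordinate subspace of dimension at most $s'$, fix an $\eta$-net of the ball of radius $6$ having at most $(13/\eta)^s$ points.
Take a net point $f''$ within $\eta$ of $f'$.
At most a fraction $16\eta^2=\frac\gamma4$ of the entries of $H(f''-f')$ have modulus at least $\frac14$.
So rounding $Hf''$ gives a vector within distance $\frac\gamma2$ of $x$.
Each net point thus accounts for at most $L(\gamma)$ vectors $x$.
There are at most $(eh/s')^{s'}(13/\eta)^s$ net points, and~\eqref{eq.local} gives the result.
\end{proof}

For the rest of the paper, fix $s_0=\lceil100/\delta\rceil$ and $K=\lceil16/\delta\rceil$.
We call a vector \textit{short} if it has at most $s_0$ nonzero coefficients, and \textit{long} otherwise.

\subsection{Woven matrices}

Let $R$ and $P$ be weighing matrices of orders $g$ and $q+1$.
A \textit{weave} of depth $0$ is $P$ with its rows permuted and signed.
A weave of depth $t$ is made from $g$ weaves $H_1,\dotsc,H_g$ of depth $t-1$.
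We form the matrix whose entry in row $(i,u)$ and column $(j,u')$ is $R(i,j)H_j(u,u')$, and then permute and sign its rows.
The result is a weighing matrix of order $h=g^t(q+1)$.
We use weaves in two cases, each with its own set $\calX$ of test vectors.
\begin{itemize}
\item \textit{Hadamard case:} $R$ is any Hadamard matrix, $t\geq\frac g4$, $P=C_q+I$ for a prime $q\equiv3\bmod4$, and $\calX=\{\pm1\}^h$.
The weight is $h$.
\item \textit{Conference case:} $R=C_{g-1}$ for a prime $g-1\equiv3\bmod4$, $t=\frac g4$, $P=C_q$ for an odd prime $q$, and $\calX=\{0,\pm1,\pm2\}^h$.
The weight is $(g-1)^tq$, which is at least $\frac34\cdot\frac34h>\frac h2$.
\end{itemize}

In the conference case with $g$ and $q$ large, every weave $H$ and its transpose are $s_0$-injective.
This follows by induction on the depth.
Indeed, if a vector has at most $s_0$ non-integer entries, then in applying $H$ or $H^\T$ to it, each copy of $R$ or $R^\T$ and each $H_j$ or $H_j^\T$ receives at most $s_0$ non-integer entries.

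\begin{lemma}
\label{lem.weave}
Given $\Lambda,\varepsilon>0$, there is $g_0$ such that the following holds in both cases whenever $g\geq g_0$ and $q$ is sufficiently large in terms of $g$ and $t$.
For every $\calY\subseteq\bbR^h$ with $|\calY|\leq e^{\Lambda h}$ there is a weave $H$ of depth $t$ such that:
\begin{enumerate}
\item[(a)] at most $e^{\varepsilon h}$ vectors $x\in\calX$ have $H^\T x\in\calY$;
\item[(b)] every short $x\in\calX$ has integer coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the signed permutations independently and uniformly.
We show that each of (a) and (b) holds with probability tending to $1$ as $q\to\infty$.

The vector $H^\T x$ is computed in stages $z_0=x,z_1,\dotsc,z_t$, where $z_\ell$ consists of $g^\ell$ \textit{fibers} of equal length.
To obtain $z_{\ell+1}$, we apply a random signed permutation to each fiber of $z_\ell$, cut it into \textit{groups} of $g$ entries, and apply $R^\T$ to each group.
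The $j$th outputs of the groups of one fiber form a new fiber.
Finally, each fiber of $z_t$ undergoes a random signed permutation followed by $P^\T$.

Choose $\gamma\in(0,1)$ with $(5e/\gamma)^\gamma\leq e^{\varepsilon/2}$, and an integer $D$ with $\log(D/e)\geq8(\Lambda+2)/\gamma$.
Call $z_\ell$ \textit{sparse} if it has at most $\gamma h$ nonzero entries.
Call it \textit{rich} if its orbit under signed permutations of its fibers has size at least $e^{(\Lambda+2)h}$.
Fix $x\in\calX$.
If $z_\ell$ is rich, condition on all the randomness except the signed permutations applied to $z_\ell$.
Then $H^\T x$ is uniform on a set as large as that orbit.
So the probability that some $z_\ell$ is rich and $H^\T x\in\calY$ is at most $(t+1)e^{-2h}$.

Consider a fiber of length $N$ in which $N'$ entries lie outside its $D$ most frequent values.
Each of these rarer values occurs at most $N/D$ times.
The fiber therefore has at least $N(N-1)\dotsm(N-N'+1)/(N/D)^{N'}\geq(D/e)^{N'}$ rearrangements.
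Consequently, if $z_{\ell+1}$ is not rich, then we can assign a list of at most $D$ values to each of its fibers so that all but $\gamma h/8$ of its entries are on their lists.
The entries are integers of modulus at most $2g^t$, so the number of possible assignments is bounded independently of $q$.

Fix an assignment, and suppose that $z_\ell$ is not sparse.
Condition on the permutations applied to $z_\ell$, but not on the signs.
At least $\gamma h/(2g)$ groups are \textit{full}, meaning that they have at least $\gamma g/2$ nonzero entries.
Each output of a full group is a randomly signed sum of at least $\gamma g/4$ nonzero terms, and so is on its list with probability at most $2D/\sqrt{\gamma g}$.
By Markov's inequality, at least half of its outputs are on their lists with probability at most $4D/\sqrt{\gamma g}$, and these events are independent for different groups.
If all but $\gamma h/8$ outputs are on their lists, then at least $\gamma h/(4g)$ of these events occur.
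When $g_0$ is large, this has probability at most
\[
2^{h/g}\bigl(4D/\sqrt{\gamma g}\bigr)^{\gamma h/(4g)}\leq e^{-9h/g}.
\]
Summing over the assignments, $z_{\ell+1}$ fails to be rich with conditional probability at most $e^{-8h/g}$.
Hence the probability that no stage is sparse or rich is at most $e^{-8th/g}\leq e^{-2h}$.

Since $|\calX|\leq5^h=o(e^{2h})$, with probability tending to $1$ every $x\in\calX$ with $H^\T x\in\calY$ has a sparse stage.
The map $x\mapsto z_\ell$ is linear and invertible, and a subspace of dimension $j$ contains at most $5^j$ members of $\calX$.
So there are at most $(t+1)(5e/\gamma)^{\gamma h}\leq e^{\varepsilon h}$ such $x$, which is (a).

In the conference case, (b) follows from $s_0$-injectivity.
In the Hadamard case, it suffices to show that any $s_0$ columns of $H$ show every sign pattern in some row.
For then a short $x=Hf\in\calX$ has $\norm{f}_1=1=\norm{f}$, and so $f=\pm e_j$.

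Fix $s_0$ columns and a pattern, and condition on all the signed permutations except those applied to $z_t$.
The columns come from at most $s_0$ of the signed and permuted copies of $P$.
On the columns from one copy, each row of $H$ is a prescribed sign times the row in a prescribed position of that copy.
Each position serves $g^t$ rows of $H$.
We can thus greedily select $\lfloor2^{-s_0-2}(q+1)\rfloor$ rows of $H$ that use distinct positions in each relevant copy.
Reveal these rows one at a time.
By Lemma~\ref{lem.paley}, each shows the pattern with conditional probability at least $2^{-s_0(s_0+3)}$.
So the pattern is missed with probability exponentially small in $q$, while there are at most $(2h)^{s_0}$ choices of columns and pattern.
\end{proof}

\subsection{Integrality of the coefficients}

We call an $(a,b)$-matrix \textit{spread} if each of its eigenvectors that has fewer than $K$ non-integer entries has all of its entries in $\frac12\bbZ$.

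\begin{theorem}
\label{thm.rigid}
Let $G$ be a spread, loopless $(a,b)$-matrix and let $A\geq1$.
There is $g_0$ such that the following holds in both cases whenever $g\geq g_0$ and $q$ is sufficiently large in terms of $G$, $A$, $g$ and $t$.
Every $G$-design of degree $h=g^t(q+1)$ with at most $Ah$ points has an inflation in which every eigenvector $x$ with all $x_v\in\calX$ has integer coefficients.
Each $H_v$ can be taken to be a weave of depth $t$ with its columns permuted and signed.
\end{theorem}

\begin{proof}
Let $k$ be the order of $G$ and let $V$ be the number of points.
Below we choose a small constant $\sigma\in(0,1)$ that depends only on $k$ and $A$.
Put $\kappa=\sigma^2/(4A)$, $\varepsilon=\kappa/(4k)$ and $E=2k\log5$.

For $y\in\bbR^h$, let $\mathcal E(y)$ be $h-1$ times the entropy of $\pm y(j)$, where the sign and the index $j\in\{2,\dotsc,h\}$ are uniform.
An integer vector with $\norm{y}^2\leq4h^2$ takes only $O(h^{2/3})$ distinct values.
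So its last $h-1$ entries have between $e^{\mathcal E(y)-o(h)}$ and $e^{\mathcal E(y)}$ signed rearrangements, and there are only $e^{o(h)}$ possibilities for the multiset of their moduli.
Hence
\[
\calY=\{y\in\bbZ^h:\norm{y}^2\leq4h^2,\ \mathcal E(y)\leq Eh\}
\]
has at most $e^{(E+1)h}$ elements.
Let $H$ be the weave that Lemma~\ref{lem.weave} provides for $\calY$, with $\Lambda=E+1$.
Independently at each point $v$, assign the first column of $H$ to the special block.
Assign the other columns to the ordinary blocks by a uniformly random bijection, with uniformly random signs.

Fix $\theta\in\{a,-b\}$.
A \textit{solution} is a vector $x\in\calX^V$ with $M_Bf_B=\theta f_B$ for every ordinary block $B$.
Let $s_v$ be the number of ordinary blocks with $f_B(v)\neq0$.
We bound the probabilities of two kinds of solution.

\smallskip\noindent\textit{Solutions with $\sum_vs_v\geq\kappa Vh$.}
Fix $x\in\calX^V$ and put $\mathcal E_v=\mathcal E(H^\T x_v)$.
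Neither $s_v$ nor $\mathcal E_v$ depends on the random choices, and $\mathcal E_v\geq s_v\log2$.
The array $(f_B(v))$, with $B$ ordinary, is uniform on a set of size at least $\exp(\sum_v\mathcal E_v-o(Vh))$.
Let $Y$ be uniform on the subset of arrays that satisfy the eigenvalue equations, assuming there are any.
Since $G$ is loopless and $\theta\neq0$, each entry of $Y_B$ is determined by the other $k-1$.
Omitting each entry in turn and averaging gives $\Ent(Y_B)\leq(1-\frac1k)\sum_{v\in B}\Ent(Y_B(v))$.
By concavity, $\sum_{B\ni v}\Ent(Y_B(v))\leq\mathcal E_v$.
Thus $\Ent(Y)\leq(1-\frac1k)\sum_v\mathcal E_v$, and $x$ is a solution with probability at most $\exp(-\frac1k\sum_v\mathcal E_v+o(Vh))$.

By Lemma~\ref{lem.weave}(a) and the choice of $E$, we have $\sum_{u\in\calX}\exp(-\mathcal E(H^\T u)/(2k))\leq e^{\varepsilon h}+1$.
The expected number of solutions of the present kind is therefore at most
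\[
\exp\bigl(-\tfrac{\log2}{2k}\kappa Vh+o(Vh)\bigr)\,(e^{\varepsilon h}+1)^V,
\]
which tends to $0$ because $\frac12\log2>\frac14$.

\smallskip\noindent\textit{Solutions with $\sum_vs_v<\kappa Vh$ in which some $x_v$ is long.}
Let $T_v$ be the set of ordinary blocks $B\ni v$ such that $f_B(v)\notin\bbZ$ and $f_B$ has at least $K$ non-integer entries.
Put $d_v=|T_v|$ and $d=\sum_vd_v$.
Call $v$ \textit{heavy} if $d_v>\sigma h$, and \textit{light} otherwise.
We claim that $d\geq1$ and that the family $(T_v)$ has three properties.
\begin{enumerate}
\item[(i)] Every block lies in none of the sets $T_v$ or in at least $K$ of them.
\item[(ii)] If $T_v$ is nonempty, then the corresponding columns of $H$ are obtained from the coefficient support of a long vector in $\calX$ by deleting at most $33$ elements.
\item[(iii)] The light points contribute at least $d/(2k+1)$ to $d$.
\end{enumerate}
Property (i) is immediate.
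If $x_v$ is short then $T_v$ is empty by Lemma~\ref{lem.weave}(b).
If $x_v$ is long, then since $G$ is spread, each of its nonzero ordinary coefficients outside $T_v$ has modulus at least $\frac12$.
The squares of its coefficients sum to at most $8$, so there are at most $32$ of these.
This gives (ii) and $d\geq1$.

For (iii), note that at most $\kappa V/\sigma\leq\sigma h/4$ points are heavy.
Let $v$ be heavy.
At most $8\theta^2\leq\sigma h/4$ blocks $B\in T_v$ have $\theta f_B(v)\in\bbZ$.
For each other $B\in T_v$, the eigenvalue equation at $v$ gives a point $v'$ with $M_B(v,v')\neq0$ and $f_B(v')\notin\bbZ$, so that $B\in T_{v'}$.
Different blocks give different points $v'$.
Hence at least $d_v/2$ blocks in $T_v$ also lie in $T_{v'}$ for a light $v'$.
Each such pair $(v',B)$ arises from at most $k$ heavy points, and (iii) follows.

It remains to bound the probability that any family with these properties exists.
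In (ii) we have $d_v\geq s_0-33\geq66/\delta$.
By Lemma~\ref{lem.sparse}, the number of sets of $d_v$ columns allowed by (ii) is thus at most
\[
\sum_{j=0}^{33}(2C)^{d_v+j}(h/d_v)^{(1-\delta)(d_v+33)}\leq C_0^{d_v}(h/d_v)^{(1-\delta/2)d_v},
\]
where $C_0$ is absolute.
Dividing by $\binom{h-1}{d_v}$, we see that a fixed family satisfies (ii) with probability at most
\begin{equation}
\label{eq.prob}
(2C_0)^d\prod_{v:\,d_v>0}(d_v/h)^{\delta d_v/2}.
\end{equation}

Call $v$ \textit{big} if $d_v>\sqrt h$.
The \textit{profile} of a family consists of the set of big points, their values $d_v$, and the sum $d'$ of the remaining $d_v$.
Choose a uniformly random family with a given profile that satisfies (i).
Let $p_{v,B}$ be the probability that $B\in T_v$, and let $p_B$ be the probability that $B$ lies in some $T_v$.
Then $p_{v,B}\leq p_B\leq\frac1K\sum_{v'}p_{v',B}$.
The entropy of the set $\{v:B\in T_v\}$ is therefore at most
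\[
p_B\log\frac{2^ke}{p_B}\leq\frac1K\sum_{v\in B}p_{v,B}\log\frac{2^ke}{p_{v,B}}.
\]
Sum over $B$, and apply concavity once for each big point and once for all the other points together.
This shows that the number of such families is at most
\[
(2^keA)^d\,h^{2d'/K}\prod_{v\text{ big}}(h/d_v)^{d_v/K}.
\]
Multiply by~\eqref{eq.prob}, and put $C_1=2^{k+1}eAC_0$.
Since $K\geq16/\delta$, a profile that satisfies (iii) contributes a probability of at most
\[
C_1^d\,h^{-\delta d'/8}\prod_{v\text{ big}}(d_v/h)^{\delta d_v/4}\leq\bigl(C_1\sigma^{\delta/(8k+4)}\bigr)^d,
\]
provided $h^{-1/2}\leq\sigma$.
We choose $\sigma$ so that the right side is at most $e^{-4d}$.
For large $h$ there are at most $(Vh+1)^{d/\sqrt h}\leq e^d$ profiles with total $d$.
So a solution of the second kind exists with probability at most $\sum_{d\geq1}e^{-3d}<\frac1{10}$.

\smallskip
Thus some choice admits no solution of either kind, for either value of $\theta$.
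For that choice, an eigenvector in $\calX^V$ has every $x_v$ short, and Lemma~\ref{lem.weave}(b) completes the proof.
\end{proof}

\section{Real equiangular tight frames with and without centroidal symmetry}

In the Hadamard case, Theorem~\ref{thm.rigid} turns a $\{\pm1\}$-valued eigenvector into a partition of the points into supports of $\{0,\pm1\}$-valued eigenvectors of the blocks.
We use the conference case to build blocks for which all such supports have size divisible by a prime $q$.
We then arrange that $q$ does not divide the number of points.

\subsection{Constructing the blocks}

Fix integers $\alpha,\beta\geq4K$ with $\alpha\equiv0\bmod6$ and $\beta\equiv3\bmod6$.
Consider the $(\alpha,\beta)$-matrices $J=J_{\alpha,\beta}$ and $J'=J_{\alpha-1,\beta+1}+I$, of orders $k$ and $k'$.
By Lemma~\ref{lem.johnson}, every eigenvector of $J$ or $J'$ with fewer than $K$ non-integer entries is integral.
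In particular, $J$ is spread.
Fix $g$ as in the conference case, large enough for $s_0$-injectivity and for Theorem~\ref{thm.rigid} applied to $J$ with $A=16k^2k'$.
Put $t=\frac g4$ and $c=(g-1)^t$.
For a prime $q$, the corresponding weaves have order $r=g^t(q+1)$ and weight $cq$.
Define
\[
a=2cq\beta+1,\qquad b=2cq\alpha-1.
\]

\begin{lemma}
\label{lem.primes}
There are arbitrarily large primes $q$ for which some prime $p$ with $r<p<16r$ has the following property.
The integer $N=2(rk^2k'p)^2$ is coprime to $abq$, and the largest power of $2$ dividing $N$ also divides $a-b$.
\end{lemma}

\begin{proof}
Let $\nu$ denote the $2$-adic valuation.
The number $c(\alpha-\beta)$ is odd and is not $-1$.
Put $\nu_0=\nu(c(\alpha-\beta)+1)$ and $\nu_1=1+2\nu_0+2\nu(g^tk^2k')$, and require that
\[
cq(\alpha-\beta)\equiv1\bmod2^{\nu_1}.
\]
Then $\nu(q+1)=\nu_0$, so $\nu(N)=\nu_1$.
Moreover, $2^{\nu_1}$ divides $a-b=2(1-cq(\alpha-\beta))$.

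For each odd prime $\ell$ dividing $gkk'(2c\beta-1)(2c\alpha+1)$, require also that $\ell\nmid abq$.
This excludes at most three residues of $q$ modulo $\ell$.
When $\ell=3$ it excludes only the residue $0$, because $3$ divides $\alpha$ and $\beta$.
By Dirichlet's theorem, infinitely many primes $q$ meet all of these requirements.

A prime dividing both $q+1$ and $ab$ would be odd and would divide $(2c\beta-1)(2c\alpha+1)$, which has been excluded.
So $ab$ is coprime to $2rkk'$.
For large $q$ we have $ab<r^3$, so at most two prime factors of $ab$ exceed $r$.
Bertrand's postulate then supplies $p$.
Finally, $q\nmid N$ when $q$ is large.
\end{proof}

\begin{lemma}
\label{lem.blocks}
For all large $q$ as in Lemma~\ref{lem.primes}, there are a loopless $(a,b)$-matrix $G$ of order $c^2q^2N$ and fully looped $(a,b)$-matrices $F$ and $F'$ of order $N$ such that:
\begin{enumerate}
\item[(a)] $G$ is spread;
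\item[(b)] every $\{0,\pm1\}$-valued eigenvector $x$ of $G$ or $F$ has $q\mid\norm{x}^2$;
\item[(c)] $F'\bfone=-b\bfone$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take as points the triples $(u,j,z)$ with $1\leq u\leq k$, $j\in\bbZ_p$ and $1\leq z\leq kk'$.
For each $1\leq i\leq r-1$, each $j$ and each $z$, let $\{(u,j+iu,z):1\leq u\leq k\}$ be an ordinary block carrying $J$.
Two of these blocks share at most one point.
For the special blocks, partition each set of points with given $(u,j)$ either into copies of $J$ or into copies of $J'$.
Using $J$ throughout or $J'$ throughout, we obtain two $J$-designs of degree $r$ on $k^2k'p\leq Ar$ points.

Let $L_0$ and $L_1$, respectively, be the inflations of these designs given by the conference case of Theorem~\ref{thm.rigid}.
They are $(cq\alpha,cq\beta)$-matrices of order $rk^2k'p$.
The matrix $L_0$ is loopless, and a fraction $cq/r>\frac12$ of the indices of $L_1$ are looped.
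They have two further properties.

First, every eigenvector $y$ of $L_0$ or $L_1$ with entries in $\{0,\pm1,\pm2\}$ has integer coefficients.
So $q\mid\norm{y}^2$ by Theorem~\ref{thm.inflation}.
Second, every eigenvector $y$ with fewer than $K$ non-integer entries is integral.
Indeed, for each block $B$, the vector $(c_{v,B}^\T y_v)_{v\in B}$ lies in an eigenspace of $J$ or $J'$ and has fewer than $K$ non-integer entries.
It is therefore integral.
Thus each $H_v^\T y_v$ is integral, and $H_v^\T$ is $s_0$-injective with $s_0\geq K$.

Let $X$ be the direct sum of $\frac r2$ copies of $L_1$ and $cq-\frac r2$ copies of $L_0$.
Exactly half of its index set $\Omega$ is looped; call this half $\Omega_1$.
Let $X'$ be a copy of $X$ on $\Omega$ whose looped indices form $\Omega\setminus\Omega_1$.
Consider the design of degree $2$ whose blocks are the rows and columns of the grid $\Omega\times\Omega$.
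Let row $i$ carry $X$ if $i\in\Omega_1$, and $X'$ otherwise.
Let column $j$ carry $X'$ if $j\in\Omega_1$, and $X$ otherwise.
Every point is then looped in exactly one block.
Inflating with the Hadamard matrix whose columns are $(1,1)^\T$ and $(1,-1)^\T$ gives a fully looped $(2cq\alpha,2cq\beta)$-matrix $G_0$ of order $c^2q^2N$.
Likewise, the square grid whose rows and columns all carry $L_0$ inflates to a loopless $(2cq\alpha,2cq\beta)$-matrix $F_0$ of order $N$.
Put $G=I-G_0$ and $F=I-F_0$.
These are $(a,b)$-matrices of the required kinds.

Let $x$ be an eigenvector of $G$ or $F$.
By Theorem~\ref{thm.inflation}, the numbers $x_v(1)\pm x_v(2)$ make up vectors $y$ in eigenspaces of copies of $L_0$ and $L_1$, and $2\norm{x}^2=\sum_y\norm{y}^2$.
If $x$ is $\{0,\pm1\}$-valued, then the first property gives $q\mid\norm{x}^2$, which is (b).
If $x$ has fewer than $K$ non-integer entries, then so does each $y$.
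The second property then shows that $2x$ is integral, which is (a).

For (c), repeat the two inflations that produced $F_0$, with different choices.
In both designs, the blocks fall into classes that each partition the points.
Use the same weighing matrix at every point, and assign its $i$th column to the block in the $i$th class.
Every coefficient vector of $\bfone$ is then constant.
Since $J\bfone=\alpha\bfone$, two applications of Theorem~\ref{thm.inflation} show that the resulting matrix $F_0'$ has $F_0'\bfone=2cq\alpha\bfone$.
Put $F'=I-F_0'$.
\end{proof}

\subsection{Constructing the frames}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $G$, $F$ and $F'$ from Lemma~\ref{lem.blocks}.
Write $c^2N=2^{\nu_1}M$ with $M$ odd.
Then $M$ is coprime to $abq$, by Lemma~\ref{lem.primes} and since $ab\equiv-1\bmod c$.
Choose $h_0$ with
\[
h_0ab\equiv b-a\bmod M,\qquad h_0\equiv1\bmod q^2.
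\]

We need weaves in the Hadamard case whose order is congruent to $h_0$ modulo $q^2M$.
Choose $j\in\{0,1\}$ with $2^{j+1}\not\equiv h_0\bmod3$.
By Dirichlet's theorem, there are arbitrarily large primes $q_1\equiv7\bmod12$ for which $g_1=2^j(q_1+1)$ and $g_1-h_0$ are both coprime to $q^2M$.
Indeed, the choice of $j$ takes care of the prime $3$, and each larger prime excludes at most three residues of $q_1$.
The number $g_1$ is the order of a Hadamard matrix.
Fix it large enough for Theorem~\ref{thm.rigid} applied to $G$ with $A=ab+a$.
Then fix $t_1\geq\max\{\frac14g_1,\nu_1\}$ with $g_1^{t_1}\equiv g_1\bmod q^2M$.
Since $(h_0-g_1)/g_1$ is a unit modulo $q^2M$, there are arbitrarily large primes $q_2\equiv3\bmod4$ for which
\[
h=g_1^{t_1}(q_2+1)\equiv h_0\bmod q^2M.
\]

Put $V=hab+a-b$.
Both $2^{\nu_1}$ and $M$ divide $V$, and $q^2$ divides $h-1$.
So $N\mid V$ and $c^2q^2N\mid V(h-1)$.
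When $q_2$ is large, Lemma~\ref{lem.complete} gives two complete $G$-designs of degree $h$ on $V$ points, one with special blocks $F'$ and one with special blocks $F$.
By Theorem~\ref{thm.inflation}, inflating either with Hadamard matrices gives a real ETF with $n=Vh$ and $\frac nm=\frac{h(a+b)}{hb+1}$.
Here $n\neq2m$, since $h(a-b)\neq2$.

In the design with $F'$, put $f_B=\bfone$ on the special blocks and $f_B=0$ on the others.
These are the coefficients of a $\{\pm1\}$-valued eigenvector with eigenvalue $-hb$.
By Lemma~\ref{lem.gram}, the ETF can be signed to be centered.
This gives (a).

For the design with $F$, take the inflation given by the Hadamard case of Theorem~\ref{thm.rigid}.
Suppose that it has a $\{\pm1\}$-valued eigenvector.
At each point, the coefficients are integers whose squares sum to $1$.
So every $f_B$ is $\{0,\pm1\}$-valued, and $V=\sum_B\norm{f_B}^2$.
Lemma~\ref{lem.blocks}(b) then gives $q\mid V$.
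But $h\equiv a\equiv1$ and $b\equiv-1$ modulo $q$, so
\[
V=hab+a-b\equiv1\bmod q.
\]
This contradiction and Lemma~\ref{lem.gram} give (b).

Taking $q$ and then $q_2$ large makes $n$ arbitrarily large and $\frac nm$ arbitrarily close to $1+\frac\beta\alpha$.
The numbers $1+\frac\beta\alpha$ allowed by our conditions are dense in $(1,\infty)$, so the required sequence exists for every $\rho$.
For the axial version, apply this result to $\frac{\rho}{\rho-1}$ and take Naimark complements.
\end{proof}

\subsection{Consequences for strongly regular graphs}

By \cite[Theorem~4.2]{FJMPW}, the centered ETF above gives an SRG with parameters
\[
v=n=h(hab+a-b),\quad k=\tfrac{n-hb}2-1,\quad \lambda=\tfrac{n+ha-3hb}4-2,\quad \mu=\tfrac{n-h(a+b)}4.
\]
Its nontrivial eigenvalues are $\frac{ha}2-1$ and $-\frac{hb}2-1$.
On the other hand, a switching class contains a regular graph exactly when its Seidel matrix has a $\{\pm1\}$-valued eigenvector.
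The Seidel matrices of our ETFs are, up to sign, the matrices $S-I$.
We thus have:

\begin{corollary}
For every real $\xi>0$ there is a sequence of SRGs with $v=4k-2\lambda-2\mu$ whose nontrivial eigenvalues have ratio tending to $-\xi$.
Each of them has the same Seidel spectrum as a regular two-graph, with integer eigenvalues, whose switching class contains no regular graph.
\end{corollary}

In \cite[Corollary~4.5]{FJMPW}, an SRG with $v=4k-2\lambda-2\mu$ is converted into an SRG on $v-1$ vertices with $k=2\mu$, by switching to isolate a vertex and then deleting it.
Isolating and deleting a vertex in one of the two-graphs above gives an SRG with $k=2\mu$ that does not arise in this way, although other SRGs with its parameters do.

We close with two things that our argument does not settle.
First, it is probabilistic, and the ETFs it produces are enormous.
It gives no explicit counterexample, and we do not know the size of the smallest one.
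Second, Theorem~\ref{thm.main} concerns individual ETFs rather than their sizes.
It leaves open whether there is a pair $(m,n)$ with $n\neq2m$ for which real $m\times n$ ETFs exist but none has centroidal symmetry.

\end{document}
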